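\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Orb}{Orb}

\title{A short solution of the endpoint problem for $\varepsilon$-hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Bayart, F\'avaro, Pellegrino, Pinto and Ribeiro proved that for each $0<\eps<1$ some Hilbert space operator is $\delta$-hypercyclic precisely for $\delta\in[\eps,1)$. We give a short proof, in which the operator is an explicit direct sum of scalar weighted backward shifts.
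\end{abstract}

\bigskip\noindent
{\bf Keywords:} $\eps$-hypercyclicity, direct sums of weighted shifts, linear dynamics.

\bigskip\noindent
{\bf 2020 Mathematics Subject Classification:} Primary 47A16; Secondary 47B37.

\section{Introduction}

Consider a bounded linear operator $T$ on a separable infinite-dimensional Banach space $X$. It is called \emph{hypercyclic} when one of its orbits
\[
\Orb(T,x):=\{x,Tx,T^2x,\ldots\}
\]
is dense. The monographs \cite{BayartMatheron,GrosseErdmannPeris} give an account of this subject.

Badea, Grivaux and M\"uller \cite{BadeaGrivauxMuller} weakened density to approximation with a fixed relative error. Given $0<\eps<1$, a vector $x$ is \emph{$\eps$-hypercyclic} for $T$ when each nonzero $y\in X$ satisfies
\[
\|T^nx-y\|\leq\eps\|y\|\qquad\text{for some }n\geq0,
\]
and $T$ is \emph{$\eps$-hypercyclic} when such a vector exists. They showed that on $\ell_1$ this property does not imply hypercyclicity. Examples were later found on Hilbert space by Bayart \cite{BayartHilbert} and on further Banach spaces by Tapia-Garc\'ia \cite{Tapia}.

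The condition becomes weaker as the parameter grows, so the set of $\delta\in(0,1)$ for which $T$ is $\delta$-hypercyclic is either empty or an interval with right endpoint $1$. Bayart \cite{BayartThreshold} showed that every $\eps\in(0,1)$ is the left endpoint of this interval for some Hilbert space operator, and asked whether the interval can equal $[\eps,1)$ \cite[Question~2.6]{BayartThreshold}. F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} answered the question with the following theorem, of which we give a new proof.

\begin{theoremA}
Let $0<\eps<1$. Some bounded linear operator $T$ on a separable infinite-dimensional Hilbert space satisfies
\[
\{\delta\in(0,1):T\text{ is }\delta\text{-hypercyclic}\}=[\eps,1).
\]
\end{theoremA}

The proof in \cite{FPPR} refines the construction of \cite{BayartThreshold}. It uses a shift with nondiagonal operator weights, chooses block lengths recursively, and treats one exceptional line of targets by a separate covering argument. We use instead a direct sum of scalar shifts, divided into groups of sizes $1,2,3,\ldots$. At any given time, at most $\lfloor(1-\eps^2)m\rfloor+1$ of the $m$ shifts in the $m$-th group are allowed to amplify. To approximate a target, we use the shifts on which it is largest. These carry strictly more than the fraction $1-\eps^2$ of its squared norm, which gives the endpoint. Targets spread evenly over a large group exclude every $\delta<\eps$.

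Several ingredients come from earlier work. Blocks of weights whose product is the identity, and lower bounds obtained from a large target in the zeroth coordinate, appear in \cite{Tapia,BayartThreshold}, which build on \cite{BadeaGrivauxMuller,BayartHilbert}. Errors that approach $\eps$ strictly from below are used, in a different way, in \cite{FPPR}. That a direct sum of hypercyclic weighted shifts need not be hypercyclic goes back to Salas; see \cite{Salas}. The only outside result that our proof uses is Baire's theorem.

Section~\ref{sec:preliminaries} contains the notation and a standard category lemma. The operator is defined in Section~\ref{sec:construction}, and Theorem~A is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:preliminaries}

We write $\N=\{1,2,\ldots\}$ and $\Nzero=\{0,1,\ldots\}$, and $|F|$ is the cardinality of a finite set $F$. The scalars may be real or complex. We work on the Hilbert space $\Hcal:=\ell_2(\Nzero,\ell_2(\Nzero))$, viewed as the space of arrays $x=(x_{j,i})_{j,i\in\Nzero}$ with
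\[
\|x\|^2=\sum_{j,i}|x_{j,i}|^2<\infty.
\]
We call $j$ the \emph{row} and $i$ the \emph{column} of the entry $x_{j,i}$. An array is \emph{finitely supported} if it has finitely many nonzero entries. Such arrays are dense in $\Hcal$.

The next lemma is the usual argument for Birkhoff's transitivity theorem (see \cite{BayartMatheron,GrosseErdmannPeris}), applied to a prescribed set of targets. It plays the role that the $\eps$-hypercyclicity criterion of \cite{Tapia} plays in earlier constructions.

\begin{lemma}\label{lem:baire}
Let $T$ be a bounded operator on $\Hcal$ and let $Z\subset\Hcal$. Suppose that $\bigcup_{n\geq0}T^{-n}(\{z\})$ is dense for every $z\in Z$. Then $Z\subset\overline{\Orb(T,x)}$ for some $x\in\Hcal$.
\end{lemma}

\begin{proof}
Fix a countable base of open sets of $\Hcal$, and let $\mathcal V$ consist of those members that meet $Z$. For $V\in\mathcal V$, the open set $\bigcup_{n\geq0}T^{-n}(V)$ is dense by hypothesis. By Baire's theorem, some $x$ belongs to all these sets. Every neighbourhood of a point of $Z$ contains a member of $\mathcal V$, and therefore meets $\Orb(T,x)$.
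\end{proof}

\section{Construction of the operator}\label{sec:construction}

From now on $\eps\in(0,1)$ is fixed and $\theta:=1-\eps^2$. We first describe a set $Z$ that approximates every nonzero vector with relative error less than $\eps$. We then define an operator to which Lemma~\ref{lem:baire} applies with this set.

\subsection{Choice of parameters}

Partition $\Nzero$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_m|=m$. Call a finite set $F\subset\Nzero$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
|F\cap I_m|\leq\theta m+1\qquad(m\in\N).
\end{equation}
Let $Z$ be the set of finitely supported arrays whose nonzero columns form an admissible set.

\begin{lemma}\label{lem:approx}
For every nonzero $y\in\Hcal$ there is $z\in Z$ with $\|z-y\|<\eps\|y\|$.
\end{lemma}

\begin{proof}
Put $a_i:=\sum_j|y_{j,i}|^2$ and $r_m:=\lfloor\theta m\rfloor+1$, so that $\theta m<r_m\leq m$. Let $G_m$ consist of $r_m$ indices $i\in I_m$ at which $a_i$ is largest, and let $G:=\bigcup_mG_m$. The mean of $a_i$ over $G_m$ is at least its mean over $I_m$. Hence
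\[
\sum_{(j,i)\in\Nzero\times G}|y_{j,i}|^2
=\sum_{m=1}^\infty\sum_{i\in G_m}a_i
\geq\sum_{m=1}^\infty\frac{r_m}{m}\sum_{i\in I_m}a_i
>\theta\|y\|^2,
\]
where the last inequality is strict because $r_m/m>\theta$ for all $m$ and $y\neq0$. The sum of $|y_{j,i}|^2$ over some finite set $\Lambda\subset\Nzero\times G$ therefore already exceeds $\theta\|y\|^2$. Let $z$ equal $y$ on $\Lambda$ and $0$ elsewhere. Then $z\in Z$, since $r_m\leq\theta m+1$, and
\[
\|z-y\|^2=\|y\|^2-\|z\|^2<(1-\theta)\|y\|^2=\eps^2\|y\|^2.\qedhere
\]
\end{proof}

\subsection{Construction of the weights}

There are countably many admissible sets. List them as $F_0,F_1,\ldots$, with each one occurring infinitely often. For $k\in\Nzero$ and $k^2\leq n<(k+1)^2$, set
\begin{equation}\label{eq:weights}
W_{n,i}:=
\begin{cases}
2^{\,n-k^2},&i\in F_k,\\
1,&i\notin F_k.
\end{cases}
\end{equation}
Thus, as $n$ increases by one, $W_{n,i}$ doubles, stays the same, or returns to $1$. In particular,
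\[
W_{0,i}=1,\qquad 1\leq W_{n,i}\leq2^n,\qquad W_{n+1,i}\leq2W_{n,i}.
\]
Define $T:\Hcal\to\Hcal$ by
\[
(Tx)_{j,i}:=\frac{W_{j+1,i}}{W_{j,i}}\,x_{j+1,i}.
\]
This operator acts on each column as a scalar weighted backward shift. We have $\|T\|\leq2$ and
\begin{equation}\label{eq:iterates}
(T^nx)_{j,i}=\frac{W_{j+n,i}}{W_{j,i}}\,x_{j+n,i}\qquad(n,j,i\in\Nzero).
\end{equation}

\begin{lemma}\label{lem:dense}
For every $z\in Z$, the set $\bigcup_{n\geq0}T^{-n}(\{z\})$ is dense in $\Hcal$.
\end{lemma}

\begin{proof}
Let $F$ be the set of nonzero columns of $z$, and let $u$ be finitely supported. There are arbitrarily large $k$ such that $F_k=F$ and both $u$ and $z$ vanish in all rows $j\geq k$. For such a $k$, put $n:=k^2+k$ and define $v\in\Hcal$ by
\[
v_{j+n,i}:=2^{-k-j}\,W_{j,i}\,z_{j,i}\qquad(0\leq j<k,\ i\in F),
\]
all other entries being $0$. For these $j$ and $i$ we have $k^2\leq j+n<(k+1)^2$, so $W_{j+n,i}=2^{k+j}$. Hence \eqref{eq:iterates} gives $T^nv=z$. Also $T^nu=0$, so $T^n(u+v)=z$. Finally, $\|v\|\leq2^{-k}\|z\|$ because $W_{j,i}\leq2^j$. Letting $k\to\infty$, we see that the closure of $\bigcup_{n\geq0}T^{-n}(\{z\})$ contains every finitely supported $u$.
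\end{proof}

\section{Main result}\label{sec:main}

We now check that the operator $T$ just defined has the required set of parameters.

\begin{proof}[Proof of Theorem~A]
Suppose first that $0<\delta<\eps$, and let $x\in\Hcal$ be arbitrary. Choose $m\geq\eps^{-2}$ so large that
\[
\sqrt{\eps^2m-1}-\|x\|>\delta\sqrt m.
\]
Let $y$ be the array with $y_{0,i}=1$ for $i\in I_m$ and all other entries $0$, so that $\|y\|=\sqrt m$. Given $n\in\Nzero$, put $k:=\lfloor\sqrt n\rfloor$ and $E:=I_m\setminus F_k$. By \eqref{eq:admissible}, $|E|\geq\eps^2m-1$. By \eqref{eq:weights} and \eqref{eq:iterates}, $(T^nx)_{0,i}=x_{n,i}$ for $i\in E$. The triangle inequality in $\ell_2(E)$ now yields
\[
\|T^nx-y\|
\geq\Bigl(\sum_{i\in E}|x_{n,i}-1|^2\Bigr)^{1/2}
\geq\sqrt{|E|}-\|x\|
>\delta\|y\|.
\]
This holds for every $n$, so no vector $x$ is $\delta$-hypercyclic for $T$.

For the other direction, Lemmas~\ref{lem:baire} and~\ref{lem:dense} provide $x\in\Hcal$ with $Z\subset\overline{\Orb(T,x)}$. Let $y\neq0$. By Lemma~\ref{lem:approx}, the open ball with centre $y$ and radius $\eps\|y\|$ meets $Z$, and so it meets $\Orb(T,x)$. Thus $\|T^nx-y\|<\eps\|y\|$ for some $n$, and $x$ is $\delta$-hypercyclic for every $\delta\in[\eps,1)$.
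\end{proof}

\begin{remark}
The same proof gives Theorem~A on $\ell_p$ for every $1\leq p<\infty$. One takes $\theta:=1-\eps^p$ and replaces squares and square roots by $p$-th powers and $p$-th roots in the norm estimates.
\end{remark}

\end{document}
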